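\documentclass[10pt]{amsart}
\usepackage{palatino, amssymb, amsmath, amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\Spr}{\mathsf{Spr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\spe}{\on{sp}}
\newcommand{\Perv}{\on{Perv}_{\on{sympl}}}

\numberwithin{equation}{section}

\begin{document}

\title{Symplectic Springer theory by specialisation}
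\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGerty and Nevins extended Springer's construction of Weyl group representations to all conical symplectic resolutions. We give a shorter proof of their theorem, built on the specialisation map for nearby cycles in one variable. It needs no semismallness theorem, no Whitney or Thom conditions, and no theory of nearby cycles over a higher dimensional base. We also show that the faithfulness assertion of the theorem fails for the $E_8$ surface singularity with coefficients of characteristic two, and that any failure involves both $E_8$ and characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

A {\em symplectic resolution} is a projective resolution $\pi\colon Y\to X$ of a normal variety such that $Y$ carries an algebraic symplectic form. It is {\em conical} if $X$ is affine and has a $\mathbb G_m$-action which contracts it to a point and scales the form with positive weight.

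The model is the resolution of the nilpotent cone, where Springer \cite{Sp} found an action of the Weyl group on the cohomology of the fibres. That action can be obtained by intermediate extension \cite{Lu, BM} or by monodromy \cite{Sl}, and the two constructions agree (see \cite{Ho} and \cite[Theorem 2.5]{Gr}). For a general conical resolution, Namikawa \cite{Na2}, following Markman \cite{Ma}, showed that the Poisson deformation spaces of $Y$ and $X$ differ by a finite group $W$. McGerty and Nevins \cite{MN} call $W$ the {\em symplectic Galois group}, and they carry both constructions over to it.

\vspace{.7em}

The purpose of this paper is to simplify the proof of their main theorem. To state it, let $\tilde\pi\colon\cY\to\cX$ be the map between the universal Poisson deformations, $d$ the dimension of their bases, and $\cX^\reg$ the union of the smooth fibres of $\cX$ (see Section \ref{sec:def}). For a field $k$, the {\em Harish-Chandra} and {\em Springer sheaves} are
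\[
\HC=\tilde\pi_*k_{\cY}[\dim\cY]\qquad\text{and}\qquad\Spr=\pi_*k_Y[\dim Y].
\]
Write $\Perv(X)$ for the category of perverse sheaves on $X$ with locally constant cohomology on each symplectic leaf. The nearby cycles sheaf $\cP$ of the family $\cX$ and its braid group action are recalled in Section \ref{sec:mon}.

\begin{theorem}[Theorem \ref{thm:basic}, Corollary \ref{cor:faithful}, Theorem \ref{thm:nearby}, Propositions \ref{prop:compare} and \ref{prop:two}]\label{thm:main}
\mbox{}
\begin{enumerate}
\item Both $\HC$ and $\Spr$ are perverse, and both are semisimple when $\on{char}k=0$. The sheaf $\HC$ is the intermediate extension from $\cX^\reg$ of the local system attached to the regular representation of $W$.
\item Restriction along $i_X\colon X\hookrightarrow\cX$ gives $i_X^*\HC[-d]\cong\Spr$.
\item Deck transformations induce an algebra isomorphism $a\colon k[W]\to\on{End}(\HC)$.
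\item There is an adjunction
\[
(-\otimes_{k[W]}\Spr)\colon\ k[W]\text{-}\on{mod}\ \rightleftarrows\ \Perv(X)\ \colon\on{Hom}(\Spr,-).
\]
\item Through $a$, the group $W$ acts on $\Spr$ and on each $H^*(\pi^{-1}(x),k)$. The action on $\Spr$ is faithful, except possibly when $\on{char}k=2$ and $X$ has a codimension two leaf with transverse singularity $E_8$.
\item There is an isomorphism $\cP\cong\pi_*k_Y$, and the braid group acts on $\cP$ through its quotient $W$.
\item This isomorphism carries the monodromy action of $W$ to the action in $(5)$.
\end{enumerate}
\end{theorem}

\noindent
This is \cite[Theorem 1.1]{MN} with two corrections. One is the shift in (2), which is left implicit there. The other is the exception in (5). Faithfulness is asserted there for every field, but {\em that assertion is false}, by Example \ref{ex:E8}. In the excepted case we show that the kernel lies in the product of the centres of the factors $W(E_8)$ of $W$; we do not determine it exactly.

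\vspace{.7em}

The proof in \cite{MN} builds the two actions separately. For the first, it applies Kaledin's semismallness theorem to each fibre to show that $\tilde\pi$ is small. For the second, it proves that the leaves form a Whitney stratification, verifies Thom's $A_f$ condition, and invokes Grinberg's nearby cycles over a higher dimensional base; part (4) rests on these steps too. The actions are then compared by a reduction to the stalk at the cone point.

Here we start from one observation (Lemma \ref{lem:sp}): since $\cY$ is smooth over its base, specialisation along an arc of generic parameters is an isomorphism. Moving the centre of the arc gives (1), apart from semisimplicity. Moving its direction gives (6), including the existence of the monodromy. Naturality of the specialisation map gives (7), with no examination of stalks. Part (4) comes directly from Hamiltonian flows. Apart from the results of Kaledin and Namikawa that set up the statement, the substantial inputs are the perversity of one-variable nearby cycles and, for semisimplicity alone, the decomposition theorem. The earlier proof depends on both of these as well. Section \ref{sec:two} concerns only faithfulness in characteristic two.

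Several ingredients have earlier sources. For a line through the origin, the isomorphism of Lemma \ref{lem:sp} is the one in \cite[Theorem 4.18]{MN}, and the idea goes back to Slodowy \cite{Sl}. The deductions of (2) and (3) are the usual ones. The period computation in Lemma \ref{lem:period} is that of \cite[Lemma 4.8]{MN}, and Hamiltonian vector fields are used along leaves in \cite{Ka} and \cite[Lemma 4.12]{MN}. Passing structure from generic to special fibres by local acyclicity is a familiar technique \cite{Ga, HS}. Recently Davison and Hennecart \cite[\S 8]{DH} have used vanishing cycles to prove smallness of a simultaneous resolution in the setting of quivers, and Kountouridis \cite{Ko} has treated the Grothendieck--Springer resolution by nearby cycles over general bases. No result of \cite{MN} is assumed below.

\begin{convention}
Varieties are complex and carry the classical topology, and sheaf functors are derived. The maps $\pi$ and $\tilde\pi$ are proper, so their two direct images coincide. Numbered references to \cite{MN}, and all comments on it, concern the arXiv version of April 2019; we have not compared the text of the journal version.
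\end{convention}

\section{Symplectic resolutions}

Fix a conical symplectic resolution $\pi\colon Y\to X$ of dimension $2n$.

\subsection{Leaves and Hamiltonian Flows}
As $X$ is normal, it has a Poisson bracket for which $\pi$ is a Poisson map. By \cite{Ka}, $X$ is a finite disjoint union of smooth locally closed subvarieties, its {\em symplectic leaves}. The Hamiltonian vector fields of functions on $X$ are tangent to each leaf and span its tangent spaces.

\begin{lemma}\label{lem:leaves}
Let $F$ be obtained from $\pi_*k_Y$ by repeatedly taking shifts, cones and perverse cohomology. Then the cohomology sheaves of $F$ are locally constant on each leaf.
\end{lemma}
\begin{proof}
Let $x$ lie on a leaf $L$ of dimension $m$. Choose $f_1,\dots,f_m\in\C[X]$ whose Hamiltonian fields give a basis of $T_xL$. Composing their flows for times $s_1,\dots,s_m$ defines open embeddings $\phi_s\colon O\to X$ of a neighbourhood $O$ of $x$, for $s$ in a small polydisc $D$. The flows of the functions $\pi^*f_i$ lift these flows, and by properness they exist for as long, both forwards and backwards. So they give isomorphisms $\pi^{-1}(O)\cong\pi^{-1}(\phi_sO)$ covering $\phi_s$ and holomorphic in $s$.

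Let $\phi\colon D\times O\to X$ be the map $(s,y)\mapsto\phi_s(y)$, and let $p\colon D\times O\to O$ be the projection. By proper base change, $F=\pi_*k_Y$ has the property that $\phi^*F\cong p^*G$ for some constructible complex $G$ on $O$. This property passes to shifts and cones, because $p^*$ is fully faithful ($D$ being contractible). It passes to perverse cohomology, because $\phi$ and $p$ are smooth of relative dimension $m$, so that $\phi^*[m]$ and $p^*[m]$ are $t$-exact. Now restrict to $D\times\{x\}$, which near $s=0$ is a chart for $L$ at $x$.
\end{proof}

\subsection{Poisson Deformations and Periods}\label{sec:def}
The universal Poisson deformations of $Y$ and $X$ form a commutative square
\[
\begin{CD}
\cY @>{\theta_Y}>> B_Y\\
@V{\tilde\pi}VV @VV{q}V\\
\cX @>{\theta_X}>> B_X.
\end{CD}
\]
We use the following properties, all of which are recorded in \cite[\S\S 1--2]{Na3}.

\begin{theorem}[Namikawa \cite{Na1, Na2, Na3}]\label{thm:Nam}
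\mbox{}
\begin{enumerate}
\item $B_Y=H^2(Y,\C)$, and $q$ is the quotient by a finite subgroup $W\subset\on{GL}(B_Y)$. The map $\theta_Y$ is smooth and $\tilde\pi$ is projective. The maps of fibres $\pi_t\colon\cY_t\to\cX_{q(t)}$ are birational and Poisson, and $\pi_0=\pi$.
\item The set $V$ of $t\in B_Y$ with $\cX_{q(t)}$ smooth is Zariski open, dense, and stable under $W$ and nonzero scalars. Over $V$, the map $\cY\to\cX\times_{B_X}B_Y$ is an isomorphism.
\item The map $\theta_Y$ is a trivial $C^\infty$ bundle. Under the resulting identification $H^2(\cY_t,\C)=H^2(Y,\C)$, the symplectic form of $\cY_t$ has class $t$.
\end{enumerate}
\end{theorem}

Thus $\cY$ is smooth and connected of dimension $N=2n+d$, where $d=\dim B_Y$. Put
\[
U=V/W,\qquad\cX^\reg=\theta_X^{-1}(U),\qquad\cY^\reg=\theta_Y^{-1}(V)=\cX^\reg\times_UV.
\]
The group $W$ acts on $\cY^\reg$ through $V$. On fibres, $w$ is the symplectic isomorphism $\pi_{wv}^{-1}\pi_v\colon\cY_v\to\cY_{wv}$. Fix a $C^\infty$ trivialisation of $\theta_Y$ which is the identity on $\cY_0$, and for $v\in V$ let
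\[
h_w\colon\ Y\cong\cY_v\xrightarrow{\ w^{-1}\ }\cY_{w^{-1}v}\cong Y.
\]
Since $V$ is connected, the homotopy class of $h_w$ does not depend on $v$.

\begin{lemma}\label{lem:period}
On $H^2(Y,\C)$ we have $h_w^*=w$. The action of $W$ on $V$ is free.
\end{lemma}
\begin{proof}
Comparing classes of symplectic forms gives $h_w^*(w^{-1}v)=v$ for all $v$ in the dense set $V$, so $h_w^*=w$. If $w$ fixes some $v\in V$, then $h_w$ formed at $v$ is the identity, and hence $w=1$.
\end{proof}

So $\cY^\reg\to\cX^\reg$ is a connected unramified Galois cover with group $W$. The direct image $\cL$ of the constant sheaf is the local system attached to the regular representation. We let $w$ act on $\cL$ by pull-back along $w^{-1}$.

\section{Specialisation and Symplectic Springer Theory}

\subsection{The Specialisation Isomorphism}
Let $z$ be a holomorphic function on a complex space $M$. Let $i$ be the inclusion of $\{z=0\}$, and let $\rho\colon\widetilde M\to M$ be the base change of $\exp\colon\C\to\C$ along $z$. The nearby cycles of a complex $F$ are $\psi F=i^*\rho_*\rho^*F$. The functor $\psi$ factors through restriction to $\{z\ne0\}$, and adjunction gives a natural map $\spe\colon i^*F\to\psi F$. We need three standard facts \cite[\S\S 8.6, 10.3]{KS}.
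\begin{enumerate}
\item[(a)] Both $\psi$ and $\spe$ commute with proper direct image.
\item[(b)] If $M$ is a manifold and $z$ a submersion, then $\spe$ is an isomorphism for $F=k_M$.
\item[(c)] If $\{z\neq0\}$ is a manifold of dimension $m+1$, then $\psi k_M[m]$ is perverse.
\end{enumerate}

Let $T$ be a complex manifold and $\Delta\subset\C$ an open neighbourhood of $0$ with coordinate $z$. Let $g\colon T\times\Delta\to B_Y$ be a holomorphic map sending $\{z\ne0\}$ into $V$. Pulling back $\cY$ along $g$ and $\cX$ along $qg$ gives a proper map $\pi_g\colon\cY_g\to\cX_g$, which is an isomorphism over $\{z\ne0\}$.

\begin{lemma}\label{lem:sp}
The map
\[
\sigma_g\colon\ (\pi_{g*}k_{\cY_g})|_{z=0}\xrightarrow{\ \spe\ }\psi(\pi_{g*}k_{\cY_g})=\psi k_{\cX_g}
\]
is an isomorphism.
\end{lemma}
\begin{proof}
Since $\theta_Y$ is smooth, $\cY_g$ is a manifold on which $z$ is a submersion. Apply (b) and then (a).
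\end{proof}

\subsection{Harish-Chandra and Springer Sheaves}
Write $K=\tilde\pi_*k_\cY$, so that $\HC=K[N]$ and $K|_{\cX^\reg}=\cL$. By $k[W]$-mod we mean finite-dimensional right modules, which we identify with left modules by inversion.

\begin{theorem}\label{thm:basic}
Parts $(1)$--$(4)$ of Theorem \ref{thm:main} hold.
\end{theorem}
\begin{proof}
For $b\in B_X$, proper base change gives
\begin{equation}\label{eq:fibre}
K|_{\cX_b}=\bigoplus_{t\in q^{-1}(b)}\pi_{t*}k_{\cY_t}.
\end{equation}
Since $q^{-1}(0)=\{0\}$, this proves (2).

For (1), take any $t\in B_Y$, and choose an arc $g(z)=t+zv$ lying in $V$ for small $z\ne0$. Lemma \ref{lem:sp}, with $T$ a point, and fact (c) show that $\pi_{t*}k_{\cY_t}[2n]$ is perverse. For $t=0$ this complex is $\Spr$. By \eqref{eq:fibre}, the locus where $\mathcal H^jK$ has nonzero stalk therefore meets each $\cX_b$ in dimension at most $2n-j$. As $\dim(B_X\smallsetminus U)\le d-1$, the part of that locus outside $\cX^\reg$ has dimension at most $N-j-1$. In other words $\iota^*\HC\in{}^pD^{\le-1}$, where $\iota$ is the inclusion of $\cX\smallsetminus\cX^\reg$. The complex $\HC$ is Verdier self-dual, since $\cY$ is smooth and $\tilde\pi$ proper, so also $\iota^!\HC\in{}^pD^{\ge1}$. These two conditions characterise the intermediate extension of $\cL[N]$ \cite[1.4.24]{BBD}. In characteristic zero, the decomposition theorem \cite[6.2.5]{BBD} says that a proper direct image of the constant sheaf of a smooth variety is a sum of shifts of simple perverse sheaves. This gives semisimplicity.

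For (3), the monodromy group of $\cL$ is all of $W$ because $\cY^\reg$ is connected. The left and right regular representations are each other's commutants, so $k[W]\to\on{End}(\cL)$ is an isomorphism. Intermediate extension is fully faithful, and we obtain $a$. We also write $a(w)$ for the induced automorphisms of $K$ and of its pull-backs, such as $\pi_*k_Y$.

For (4), given a module $A$, define $A\otimes_{k[W]}\Spr$ to be the cokernel, in perverse sheaves on $X$, of the map
\[
\bigoplus_{w\in W}A\otimes_k\Spr\longrightarrow A\otimes_k\Spr
\]
with components $w\otimes1-1\otimes a(w)$. By Lemma \ref{lem:leaves}, both $\Spr$ and this cokernel lie in $\Perv(X)$. A morphism $A\otimes_k\Spr\to F$ is the same as a linear map $A\to\on{Hom}(\Spr,F)$. It factors through the cokernel exactly when that map is $W$-equivariant, which is the adjunction.
\end{proof}

\begin{cor}\label{cor:faithful}
The group $W$ acts on $\Spr$ and on $H^*(\pi^{-1}(x),k)$ for all $x\in X$. On $H^*(Y,k)$ the element $w$ acts as $h_w^*$. If $\on{char}k\ne2$, the action on $\Spr$ is faithful.
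\end{cor}
\begin{proof}
The groups $H^*(\pi^{-1}(x),k)$ are the stalks of $\pi_*k_Y$, which gives the first claim. For $c\in H^*(\cY,k)=H^*(\cX,K)$ and $v\in V$, the definition of $a(w)$ gives
\[
(a(w)c)|_Y=a(w)(c|_Y)\qquad\text{and}\qquad(a(w)c)|_{\cY_v}=(w^{-1})^*(c|_{\cY_{w^{-1}v}}).
\]
In our trivialisation, restriction to each fibre is one and the same isomorphism $H^*(\cY,k)\to H^*(Y,k)$. The second claim follows.

Let $\Lambda$ be $H^2(Y,\Z)$ modulo torsion. By universal coefficients, $\Lambda\otimes k$ is naturally a subquotient of $H^2(Y,k)$. If $w\ne1$, then $h_w^*$ is a nontrivial automorphism of $\Lambda$ of finite order, by Lemma \ref{lem:period}. It stays nontrivial on $\Lambda\otimes k$. This is clear in characteristic zero, and otherwise is Minkowski's lemma \cite{Mi}: an integer matrix of finite order which is the identity modulo an odd prime is the identity.
\end{proof}

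\subsection{Nearby Cycles and Monodromy}\label{sec:mon}
We use Grinberg's sheaf \cite{Gr}, with its monodromy formulated in families as in \cite[\S 5]{GVX}. Scalar multiplication on $B_Y$ descends to $B_X$. For $u\in U$ set
\[
M_u=\{(x,z)\in\cX\times\C:\theta_X(x)=zu\},\qquad\cP_u=\psi k_{M_u}.
\]
The stalks of the complex $\cP_u$ on $X$ are the cohomologies of the Milnor fibres of $\theta_X$ in the direction $u$. The spaces $M_u$ are the fibres of a family $M\to U$. The complex $\Psi=\psi k_M$ lives on $X\times U$ and comes with restriction maps $r_u\colon\Psi|_{X\times\{u\}}\to\cP_u$.

We say that the $\cP_u$ {\em form a local system} if the $r_u$ are isomorphisms and $\Psi$ is, locally on $U$, pulled back from $X$. Pull-back along $X\times D\to X$ is fully faithful for a ball $D$, so in that case there is a canonical parallel transport along homotopy classes of paths in $U$. For a base point $u$, this is the monodromy action of the {\em braid group} $\pi_1(U,u)$ on $\cP=\cP_u$.

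For $v\in V$, Lemma \ref{lem:sp} applied to the arc $z\mapsto zv$ gives an isomorphism
\[
\sigma_v\colon\pi_*k_Y\xrightarrow{\ \sim\ }\cP_{q(v)}.
\]

\begin{theorem}\label{thm:nearby}
The $\cP_u$ form a local system. Transport along the image of any path in $V$ from $v$ to $v'$ is $\sigma_{v'}\sigma_v^{-1}$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:sp} with $T=V$ and $g(v,z)=zv$. Then $\cX_g=M\times_UV$ is a covering space of $M$. Since $\psi$ is a local construction, we obtain an isomorphism
\[
\sigma_g\colon\pi_*k_Y\boxtimes k_V\xrightarrow{\ \sim\ }(1\times q)^*\Psi
\]
on $X\times V$. Specialisation commutes with restriction to a single arc, that is, $\sigma_v=r_{q(v)}\circ\sigma_g|_{X\times\{v\}}$. Hence each $r_u$ is an isomorphism, and the $\sigma_v$ trivialise the local system over $V$.
\end{proof}

Fix $v\in q^{-1}(u)$. The surjection $\pi_1(U,u)\to W$ of the cover $V\to U$ sends a loop to the element $w$ for which its lift from $v$ ends at $w^{-1}v$ (loops being composed from right to left). By Theorem \ref{thm:nearby}, once $\cP$ is identified with $\pi_*k_Y$ by $\sigma_v$, this loop acts as $\sigma_v^{-1}\sigma_{w^{-1}v}$. That depends only on $w$, which proves Theorem \ref{thm:main}(6). Part (7) is the following identity.

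\begin{prop}\label{prop:compare}
We have $\sigma_v^{-1}\sigma_{w^{-1}v}=a(w)$ on $\pi_*k_Y$.
\end{prop}
\begin{proof}
Let $K_u$ be the pull-back of $K$ to $M_u$. By proper base change it is the direct image of the constant sheaf on
\[
\{(y,z)\in\cY\times\C:q\theta_Y(y)=zu\}=\bigcup_{v'\in q^{-1}(u)}\{(y,z):\theta_Y(y)=zv'\}.
\]
The closed sheets on the right are disjoint over $\{z\ne0\}$, and all equal $Y$ over $\{z=0\}$. Let $e_{v'}$ be the restriction map from $K_u$ to the direct image of the constant sheaf on the sheet indexed by $v'$. Over $\{z=0\}$ it is the identity of $\pi_*k_Y$, so naturality of specialisation gives
\[
\sigma_{v'}=\psi(e_{v'})\circ\spe_{K_u}.
\]
Over $\{z\ne0\}$ the map $a(w)$ is pull-back along $w^{-1}$, so there $e_v\circ a(w)=e_{w^{-1}v}$ as maps to the constant sheaf. Using naturality again, now for $a(w)\colon K_u\to K_u$, we get
\[
\sigma_v\circ a(w)=\psi\big(e_v\circ a(w)\big)\circ\spe_{K_u}=\psi(e_{w^{-1}v})\circ\spe_{K_u}=\sigma_{w^{-1}v}.\qedhere
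\]
\end{proof}

\begin{remark}
Straight arcs are only a convenience. Any analytic arc in $B_X$ centred at $0$ and otherwise contained in $U$ lifts to $B_Y$ after the substitution $z\mapsto z^{|W|}$, which does not change the nearby cycles complex. Lemma \ref{lem:sp} identifies that complex with $\pi_*k_Y$, and the last two proofs apply equally to any holomorphic family of lifted arcs.
\end{remark}

This completes the proof of Theorem \ref{thm:main}, except for faithfulness in characteristic two.

\section{Characteristic Two: An Example and a Question}\label{sec:two}

Let $\on{char}k=2$. For a Kleinian singularity $(S,0)$ with minimal resolution $\tilde S$ and exceptional curve $E$, the group $Q=H^2_E(\tilde S,\Z)$ is the root lattice. Its form is, up to sign, the cup product into $H^4_E(\tilde S,\Z)=\Z$. The natural map $Q\to H^2(E,\Z)=Q^*$ is the inclusion in the weight lattice. We have $Q=Q^*$ exactly in type $E_8$.

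\begin{example}\label{ex:E8}
Let $X$ be the Kleinian singularity of type $E_8$, let $i\colon\{0\}\to X$ be the inclusion, and put $F=\pi_*k_Y$. The nonzero cohomology sheaves of $F$ are $\mathcal H^0F=k_X$ and $\mathcal H^2F=i_*(Q^*\otimes k)$. The lowest cohomology of $i^!F$ is $Q\otimes k$, in degree $2$. Truncation and adjunction therefore give a map
\[
k_X\oplus i_*(Q\otimes k)[-2]\longrightarrow F,
\]
which is an isomorphism because $Q=Q^*$. Both components are functorial in $F$, so every automorphism of $F$ is diagonal for this splitting. It is then determined by its action on $H^0(Y,k)$ and $H^2(Y,k)$. By Lemma \ref{lem:period} and Corollary \ref{cor:faithful}, the element $-1$ of $W=W(E_8)$ acts on these groups by $1$ and $-1$ respectively. As $\on{char}k=2$, it acts trivially on $\Spr$.
\end{example}

For general $X$ we need Namikawa's description of $W$ \cite[Theorem 1.1 and its proof]{Na2}. A transverse slice $S$ to a codimension two leaf $L$ is a Kleinian singularity, and $\tilde S=\pi^{-1}(S)$ is its minimal resolution. One has $W=\prod_LW_L$, where $W_L$ is the subgroup of the Weyl group of $S$ fixed by a diagram automorphism. The restriction $H^2(Y,\C)\to Q^*\otimes\C$ is equivariant for $W\to W_L$, and $W_L$ acts faithfully on its image.

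\begin{prop}\label{prop:two}
Suppose $w=(w_L)$ acts trivially on $\Spr$. If $w_L\ne1$, then the slice to $L$ has type $E_8$ and $w_L=-1$.
\end{prop}
\begin{proof}
Lemma \ref{lem:sp} holds with integer coefficients, by the same proof. So $\epsilon=\sigma_v^{-1}\sigma_{w^{-1}v}$ is defined on $F=\pi_*\Z_Y$. The maps $\sigma$ are pull-backs along maps of spaces, so $\epsilon$ respects the unit, cup products and change of coefficients. Over any field it becomes $a(w)$, by Proposition \ref{prop:compare}.

The hypothesis thus says that $F\xrightarrow{1-\epsilon}F\to\pi_*k_Y$ is zero. The same holds with $\mathbb F_2$ in place of $k$, since $\mathbb F_2\to k$ is a split injection. The triangle $F\xrightarrow{2}F\to\pi_*\mathbb F_2$ then gives $1-\epsilon=2e$ for some $e\in\on{End}(F)$.

Restrict to the slice $S$, and let $j$ be the inclusion of $S\smallsetminus\{0\}$. Both $\epsilon$ and $e$ act on the exact sequence of local cohomology
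\[
Q\longrightarrow Q^*\longrightarrow\mathcal H^2(j_*j^*F)_0.
\]
On $j^*F=\Z$ we have $\epsilon=1$, hence $e=0$. Therefore $e(Q^*)\subset Q$.

Next, $\epsilon$ acts on $H^4_E(\tilde S,\Z)$ by a sign, so it preserves the form on $Q$ up to sign. The form is definite, so $\epsilon$ is an isometry. For a root $\alpha$, the vector $\alpha-\epsilon\alpha\in2Q$ has squared length at most $8$, with equality only if $\epsilon\alpha=-\alpha$. Nonzero vectors of $2Q$ have squared length at least $8$, so $\epsilon\alpha=\pm\alpha$. As the Dynkin diagram is connected, $\epsilon=\pm1$ on $Q$, and hence on $Q^*$.

By Lemma \ref{lem:period} and Corollary \ref{cor:faithful}, $\epsilon$ acts as $w_L\ne1$ on the image of $H^2(Y,\C)$ in $Q^*\otimes\C$. So $\epsilon=-1$ and $e=1$ on $Q^*$. It follows that $Q^*=Q$, that is, $S$ has type $E_8$. Then $W_L=W(E_8)$ acts irreducibly on $Q^*\otimes\C$, so the image of $H^2(Y,\C)$ is the whole space and $w_L=-1$.
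\end{proof}

This finishes the proof of Theorem \ref{thm:main}(5). An $E_8$ slice does not by itself force a kernel: for the nilpotent cone of $E_8$, the map $k[W]\to\on{End}(\Spr)$ is an isomorphism over every field \cite{AHJR}.

\begin{question}
If $W$ does not act faithfully on $\Spr$, must $X$ have the $E_8$ surface singularity as a direct factor?
\end{question}

\end{document}
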